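\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}\newcommand{\bU}{\mathbf U}\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bk}{\mathbf k}\newcommand{\bff}{\mathbf f}
\newcommand{\bP}{\boldsymbol\Phi}
\newcommand{\E}{\mathcal E}\newcommand{\fp}{\mathfrak p}\newcommand{\rr}{\mathsf r}
\newcommand{\dO}{{\partial\Omega}}\newcommand{\eps}{\varepsilon}
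\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{On bounded absorbing sets for the isentropic Navier-Stokes system with inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the time-dependent Navier-Stokes system for a compressible fluid with pressure $\rho^\gamma$ in a bounded three-dimensional domain. The velocity is prescribed on the boundary and the density on its inflow part. If $\gamma$ exceeds a number depending only on the domain and the viscosities, and if fluid leaves somewhere through the exterior boundary, then all finite energy weak solutions enter one bounded set. The data may be arbitrarily large, and their fluxes are not restricted. For general boundary data, such a result was known only for hard-sphere pressures, which are infinite at a finite density. The proof subtracts from the velocity a solution dependent field which carries the divergence of the compression layer at the inlet.
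\end{abstract}

\noindent{\bf AMS-Classification:} 35Q30, 35B41, 35B45, 76N10

\section{Introduction}
Flows through pipes, nozzles and wind tunnels are sustained by fluid that crosses the boundary. Any description of their long-time behaviour, by attractors or by invariant measures, starts from an energy bound that is uniform in time. For a compressible fluid such a bound is hard to obtain: the total mass is not conserved, and the work needed to push fluid into the domain grows with the pressure. The existing theory for general data therefore uses a pressure law which makes the density bounded from the outset. Our aim is to treat a power law.

For a bounded domain $\Omega\subset\R^3$, we study in $(0,\infty)\times\Omega$ the system
\begin{subequations}\label{NS}
\begin{align}
\partial_t\rho+\dv(\rho\bu)&=0,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p&=\dv\mathbb S(\nabla\bu)+\rho\bff,
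\end{align}
\end{subequations}
where
\[
p=\rho^\gamma,\qquad \mathbb S(\nabla\bu)=\mu(\nabla\bu+\nabla\bu^T)+\lambda\dv(\bu)\mathbf I .
\]
Here $\rho$ is the density, $\bu$ the velocity, $p$ the pressure and $\bff$ a body force. With the outer unit normal $\bn$, the boundary conditions read
\begin{equation}\label{BC}
\bu=\bu_B\quad\text{on }\dO,\qquad \rho=\rho_B\quad\text{on }\Gamma_{\rm in}:=\{\bu_B\cdot\bn<0\}.
\end{equation}
The following results form the background of this work.
\begin{itemize}
\item Lions' theory of weak solutions \cite{Lions} was extended to \eqref{BC}, for $\gamma>3/2$, by Chang, Jin and Novotn\'y \cite{CJN}; see also \cite{FF}. The energy estimate in these works allows exponential growth in time. For $\bu_B=\mathbf 0$, fixed mass and $\gamma>5/3$, a bounded absorbing set was found by Feireisl and Petzeltov\'a \cite{FP}.
\item The closest result is due to B\v{r}ezina, Feireisl and Novotn\'y \cite{BFN}. They obtain a bounded absorbing set under \eqref{BC} for a hard-sphere pressure, with conditions on the flux of $\bu_B$ through the boundary. Hard-sphere laws are also assumed in the large data theory of stationary \cite{FN,MNPTW} and time-periodic \cite{AF} flows.
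\item For pressures without a singularity, the long-time behaviour has been determined for special data, such as boundary velocities of a rigid motion \cite{BFN2} and radially symmetric configurations \cite{FGS}.
\item Fanelli, Feireisl and Hofmanov\'a \cite{FFH} prove asymptotic compactness and construct stationary statistical solutions for \eqref{NS}, \eqref{BC}, under the hypothesis that the energy stays bounded. They describe even the existence of one bounded entire solution as largely open. We verify their hypothesis for every weak solution when $\gamma$ is large.
\end{itemize}

Let us explain the difficulty. If the energy has size $M^2$, the typical density is $K=M^{2/\gamma}$ and the typical velocity is $V=MK^{-1/2}$. The work done at the inlet has size $M^2$, while viscosity in the bulk removes only $V^2\ll M^2$ per unit time. However, the entering fluid has density of order one and has to be compressed in a layer of width about $M^{-2}$. We show that this layer dissipates the inlet work up to an error $O(V^2)$.

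The approach is taken from the analysis of a Cahn-Hilliard-Brinkman system by Ebenbeck and Garcke \cite{EG}. They subtract from the velocity a field which carries its solution dependent divergence, and they control the remaining boundary integral by additional integrability drawn from the equation for the potential. Here the pressure plays the role of the potential, and Section 3 gives its integrability near the wall. In Section 4 we subtract a field whose divergence is generated by the pressure deficit in the inflow layer. The interaction of this field with the outer flow is removed by hole-filling \cite{Widman}, carried out simultaneously in the distance to the wall and, in the spirit of \cite{IS}, in the size of the pressure.

What remains is an almost inviscid flow whose velocity $\bu/V$ is bounded in $H^1$. Section 5 adapts Leray's contradiction argument \cite{Leray} and the fact that the limiting pressure is constant on each boundary component, see \cite{Amick}. To deal with unbounded densities we use a two-point functional of interaction Morawetz type, cf.\ \cite{CKSTT}, and a commutator argument as in \cite{CET}. The wall pressure then vanishes on the exterior boundary, and a virial identity gives a contradiction.

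\subsection{Notation and preliminaries}
We write $\|\cdot\|_m$ for the $L^m$-norm in space, $u_n=\bu_B\cdot\bn$, and $u_n^\pm\ge0$ for its positive and negative parts. Let $d=\operatorname{dist}(\cdot,\dO)$ and
\[
\Omega_s=\{d<s\},\qquad \Sigma_s=\{s<d<2s\},\qquad \Sigma_s^*=\{s/2<d<3s\},
\]
all understood as subsets of $\Omega$. We fix $s_*\in(0,1]$ such that $x=\xi-d\,\bn(\xi)$, $\xi\in\dO$, defines smooth coordinates on $\Omega_{4s_*}$. There $\nabla d=-\bn(\xi)$ and the Jacobian is $1+O(d)$. Functions on $\dO$ are extended as constants along normals. We use Hardy's inequality $\|\bw/d\|_m\le C_m\|\nabla\bw\|_m$ on $W^{1,m}_0(\Omega)$, $1<m<\infty$.

We fix three smooth functions:
\begin{itemize}
\item a radial mollifier $\varphi\ge0$, supported in the unit ball, with $\varphi(0)>0$; we put $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$;
\item a non-increasing $\theta$ with $\theta=1$ on $(-\infty,1]$, $\theta=0$ on $[2,\infty)$ and $|\theta'|\le2$; we put $\psi=-\theta'$;
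\item a concave $T$ on $[0,\infty)$ with $T(z)=z$ for $z\le1$ and $T(z)=2$ for $z\ge3$.
\end{itemize}
For matrices we set $a(\mathbf A,\mathbf B)=\mu\,\mathbf A:\mathbf B+(\mu+\lambda)\tr\mathbf A\tr\mathbf B$ and $a(\mathbf A)=a(\mathbf A,\mathbf A)\ge\mu|\mathbf A|^2$. Then $\int_\Omega\mathbb S(\nabla\bu):\nabla\bP=\int_\Omega a(\nabla\bu,\nabla\bP)$ for $\bP\in H^1_0$. Constants denoted by $C_*$ depend only on $\Omega,\mu,\lambda$.

\begin{lemma}[{\cite[Sec.~III.3]{Galdi}, \cite{GHH}}]\label{bog}
On a ball $B$ there is a linear operator $\mathcal B$ which maps $h\in L^m(B)$ with zero mean, $1<m<\infty$, to $W^{1,m}_0(B)$ and satisfies
\[
\dv\mathcal Bh=h,\qquad \|\nabla\mathcal Bh\|_m\le C_m\|h\|_m,\qquad \|\mathcal B\dv\mathbf h\|_2\le C\|\mathbf h\|_2 .
\]
In the last estimate $\mathbf h\in L^2(B)$ has compact support. The constants do not depend on $B$.
\end{lemma}

For $g\in L^2(\Omega)$ we define $\mathcal Rg\in H^1_0(\Omega)$ and $Ag$ by
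\[
\int_\Omega a(\nabla\mathcal Rg,\nabla\bP)=\int_\Omega g\dv\bP\quad\forall\bP\in H^1_0,\qquad Ag=\dv\mathcal Rg .
\]
\begin{lemma}\label{lame}
The operator $A$ is symmetric, and the following holds.
\begin{enumerate}
\item[(i)] $\|\nabla\mathcal Rg\|_m\le C_m\|g\|_m$ for $1<m<\infty$, and $\|\mathcal Rg\|_2\le C_*\|g\|_{(H^1)^*}$.
\item[(ii)] $\|g-g_\Omega\|_2^2\le C_*\int_\Omega gAg$, where $g_\Omega$ is the mean value of $g$.
\item[(iii)] There is $\alpha_0=\alpha_0(\Omega,\mu,\lambda)\in(0,\frac14]$ such that
\[
\|d^\alpha\nabla\mathcal Rg\|_2+\|d^{\alpha-1}\mathcal Rg\|_2\le C_*\|d^\alpha g\|_2\qquad\text{for }0\le\alpha\le\alpha_0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the $L^m$-theory of the Lam\'e system \cite{GM}, together with the dual form of its $H^2$-regularity. For (ii), test with a field $\bP\in H^1_0$ such that $\dv\bP=g-g_\Omega$ and $\|\nabla\bP\|_2\le C_*\|g-g_\Omega\|_2$, see \cite[Sec.~III.3]{Galdi}.

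For (iii), let $\omega=(d+\epsilon)^\alpha$, $\mathbf z=\omega\mathcal Rg$ and $\mathbf E=\mathcal Rg\otimes\nabla\omega$. Hardy's inequality gives $\|\mathbf E\|_2\le C_*\alpha\|\nabla\mathbf z\|_2$. Testing with $\omega\mathbf z$ yields
\[
\int_\Omega a(\nabla\mathbf z)-a(\mathbf E)=\int_\Omega\omega g(\dv\mathbf z+\tr\mathbf E).
\]
Hence $\|\nabla\mathbf z\|_2\le C_*\|\omega g\|_2$ for small $\alpha$. We use Hardy's inequality again and let $\epsilon\to0$.
\end{proof}

\section{Main results}
\begin{assumptions}\label{ass}\
\begin{enumerate}
\item[(A1)] $\Omega\subset\R^3$ is a bounded domain with smooth boundary. By $\Gamma_0$ we denote the boundary of the unbounded component of $\R^3\setminus\overline\Omega$.
\item[(A2)] $\mu>0$, $2\mu+3\lambda\ge0$ and $\bff\in L^\infty((0,\infty)\times\Omega)$.
\item[(A3)] $\bu_B\in C^1(\overline\Omega)$ and $0\le\rho_B\in C(\dO)$ do not depend on time.
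\item[(A4)] $u_n>0$ at some point of $\Gamma_0$.
\end{enumerate}
\end{assumptions}

With $P(\rho)=\rho^\gamma/(\gamma-1)$, the energy is
\[
\E(t)=\int_\Omega\tfrac12\rho|\bu-\bu_B|^2+P(\rho).
\]
It is a lower semicontinuous function of time when evaluated on the weakly continuous representatives of $\rho$ and $\rho\bu$.

\begin{definition}\label{def}
A pair $(\rho,\bu)$ is a \emph{finite energy weak solution} of \eqref{NS}, \eqref{BC} if $\rho\ge0$ and, locally in time, $\rho\in C_w(L^\gamma)$, $\rho\bu\in C_w(L^{2\gamma/(\gamma+1)})$ and $\bu-\bu_B\in L^2(H^1_0)$, if $\E$ is locally bounded with $\E_0:=\limsup_{t\to0}\E(t)<\infty$, and if the following holds.
\begin{enumerate}
\item[(i)] Let $H(z)=z$, or let $H\in C^1[0,\infty)$ be such that $H'$ has compact support. Then, for all $\phi\in C^1_c((0,\infty)\times(\Omega\cup\Gamma_{\rm in}))$,
\begin{equation}\label{ren}
\int_0^\infty\!\!\int_\Omega H(\rho)(\partial_t\phi+\bu\cdot\nabla\phi)-(\rho H'(\rho)-H(\rho))\phi\dv\bu
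=-\int_0^\infty\!\!\int_{\dO}\phi H(\rho_B)u_n^- .
\end{equation}
\item[(ii)] The momentum equation holds in the sense of distributions.
\item[(iii)] There is a set $\mathcal T\subset(0,\infty)$ of full measure such that, for $t_0<t_1$ in $\mathcal T$ and $\bU=\bu_B$, $\bv=\bu-\bU$,
\begin{multline}\label{en}
\Big[\int_\Omega\tfrac12\rho|\bv|^2+P(\rho)\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int_\Omega a(\nabla\bu,\nabla\bv)\\
\le\int_{t_0}^{t_1}\!\!\int_\Omega\rho\bff\cdot\bv-p\dv\bU-\rho(\bu\cdot\nabla\bU)\cdot\bv+\int_{t_0}^{t_1}\!\!\int_\dO P(\rho_B)u_n^- .
\end{multline}
\end{enumerate}
\end{definition}

The solutions of \cite[Def.~2.1]{FFH}, whose existence is established in \cite{CJN,FF}, have these properties. They also satisfy the mass balance on the remaining part of the boundary, which our proof does not use.

\begin{theorem}\label{main}
There is $\gamma_0=\gamma_0(\Omega,\mu,\lambda)<\infty$ with the following property. Let $\gamma>\gamma_0$ and let Assumptions \ref{ass} hold. Then there is a constant $\E_\infty$, depending only on $\Omega,\mu,\lambda,\gamma,\bu_B,\rho_B$ and $\|\bff\|_{L^\infty}$, such that every finite energy weak solution satisfies
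\[
\E(t)\le\E_\infty\qquad\text{for all }t\ge1+\gamma\,\E_0^{1/\gamma}.
\]
\end{theorem}

By \cite[Thms.~1.1 and 1.2]{FFH}, a solution with $\limsup_{t\to\infty}\E(t)\le\overline E$ has a non-empty $\omega$-limit set in the trajectory space of that paper. This set lies in the compact set $\mathcal U(\overline E)$ of entire solutions with energy at most $\overline E$, and it supports a stationary statistical solution. Theorem \ref{main} therefore has the following consequence.

\begin{corollary}
Assume in addition, as in \cite{FFH}, that $\bff\in C(\overline\Omega)$ is independent of time, that $\min\rho_B>0$, and that $\{u_n\ge0\}$ is a $C^2$-manifold with boundary. Then the $\omega$-limit set of every solution in the sense of \cite{FFH} is non-empty, supports a stationary statistical solution, and is contained in the one compact set $\mathcal U(\E_\infty)$.
\end{corollary}

\begin{remark}
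(i) If $u_n\le0$ on $\dO$, the total mass cannot decrease and there is no bounded absorbing set. Thus (A4) is necessary when $\dO$ is connected. Net inflow is allowed, and nothing is assumed on the interior boundary components.

(ii) The threshold $\gamma_0$ is independent of $\bu_B$, $\rho_B$ and $\bff$. It is large and we do not compute it. In particular, the exponents $\gamma\le5/3$ of ideal gases are not covered.
\end{remark}

Theorem \ref{main} follows by iterating the next statement, see Section 5.3.

\begin{proposition}\label{step}
Under the assumptions of Theorem \ref{main} there is $M_0\ge1$ such that, for every finite energy weak solution and all $t,t+1\in\mathcal T$,
\[
\E(t)\ge M_0^2\quad\Longrightarrow\quad\E(t+1)\le\E(t)-\E(t)^{1-1/\gamma}.
\]
\end{proposition}

\section{A-priori-estimates}
\subsection{Setting}
From \eqref{en} and the inequalities of Young and Gronwall we obtain $C_0\ge1$ with
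\begin{equation}\label{gron}
\E(t_1)+\int_{t_0}^{t_1}\|\bu\|_{H^1}^2\le C_0(1+\E(t_0))\qquad\text{for }t_0<t_1\le t_0+1\text{ in }\mathcal T .
\end{equation}
Suppose that Proposition \ref{step} is false. After shifts in time, there is a sequence of solutions with $0,1\in\mathcal T$ and
\begin{equation}\label{contra}
M^2:=\E(0)\to\infty,\qquad\E(1)>M^2-V^2,\qquad\text{where }K=M^{2/\gamma},\ V=MK^{-1/2}.
\end{equation}
We omit the index of the sequence and take $M$ large. Let $I=(0,1)$. We write $\iint_D$ for integrals over $I\times D$ and omit $D$ if $D=\Omega$. The norm of $L^2(I\times\Omega)$ is $\|\cdot\|$. By \eqref{gron},
\begin{equation}\label{basic}
\sup_{[0,1]}\E+\int_I\|\bu\|_{H^1}^2\le CM^2,\qquad\sup_{[0,1]}\|\rho\|_\gamma\le CK,\qquad \E\ge M^2/C\ \text{ a.e.\ in }I .
\end{equation}

Constants $C$ may depend on $\gamma$ and the data, but not on $M$. We write $X\preceq Y$ if $X\le CK^cY$ with an absolute constant $c$. A quantity is \emph{negligible}, and is denoted by $\rr$, if $|\rr|\preceq M^{2-\kappa}$ for some $\kappa>0$ which depends only on $\Omega,\mu,\lambda$. Only finitely many pairs $(c,\kappa)$ occur below. We can therefore choose $\gamma_0\ge200$ such that, for $\gamma>\gamma_0$, all negligible terms are $o(V^2)$. This is the choice of $\gamma_0$.

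By weak continuity, the equations may be tested on $[0,1]$, with additional terms at $t=0,1$. Test functions of limited regularity are admitted by mollification.

For $M^{-2}\le s\le s_*$, Hardy's inequality gives $\|\bu\|_{L^2(I\times\Omega_s)}\le C(sM+s^{1/2})\le CsM$. Combining this with $\|h\bu\|_2\le\|h\|_\gamma\|\bu\|_2^{1-3/\gamma}\|\bu\|_6^{3/\gamma}$, we get for every function $h$
\begin{equation}\label{layer}
\|h\bu\|_{L^2(I\times\Omega_s)}\preceq sM\sup_t\|h\|_\gamma,\qquad\sup_t\|1+\rho\|_{L^2(\Omega_s)}\preceq s^{1/2}.
\end{equation}

\subsection{Estimating the oscillation of the pressure}
For $L\ge1$ we set
\[
\beta=\beta(\rho)=LM^2\,T\Big(\frac{p}{LM^2}\Big),\qquad\Theta=M^2L^{5/6}.
\]
Then $0\le\rho\beta'(\rho)\le\gamma\beta$ and $\beta\le\min\{p,2LM^2\}$, so that $\sup_t\|\beta\|_6\le C\Theta$. We introduce the averages
\[
\bar\beta(t,x)=\int\varphi_{d(x)/8}(x-y)\beta(t,y)\,dy,\qquad\bar\beta^{s}(t,\xi)=\bar\beta(t,\xi-s\bn(\xi)).
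\]
\begin{lemma}\label{osc}
For $0<s\le s_*$, and with $C$ independent of $L$ and $s$,
\[
\iint_{\Sigma_s}|\beta-\bar\beta|^2+d^2|\nabla\bar\beta|^2\le C\mathcal N(s),\qquad
\mathcal N(s):=\iint_{\Sigma_s^*}|\nabla\bu|^2+\Theta Ks^{4/3}\mathcal D(s),
\]
where $\mathcal D(s)=V^2+s^{-1}+\iint_{\Sigma_s^*}(|\nabla\bu|^2+|\bu|^2/d^2)$.
\end{lemma}
\begin{proof}
Let $B\Subset\Omega$ be a ball of radius $s/2$. Choose $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$, $\phi=1$ on $\frac34B$ and $|\nabla\phi|\le C/s$. We put
\[
m(t)=\frac{\int\phi\beta}{\int\phi},\qquad\bP=\mathcal B(\phi(\beta-m)),\qquad e(t)=\int_B|\nabla\bu|^2+s^{-2}|\bu|^2 .
\]
Since $0\le T'\le1$, we have $\int p\dv\bP\ge\int\phi(\beta-m)^2$. Lemma \ref{bog} gives
\[
\|\nabla\bP\|_2^2\le C\int\phi(\beta-m)^2,\qquad\|\nabla\bP\|_6\le C\Theta,\qquad\|\bP\|_\infty\le Cs^{1/2}\Theta .
\]
By \eqref{ren}, $\partial_t(\phi(\beta-m))=-\dv(\phi\beta\bu)+h$, where $h$ has zero mean. With norms taken on $B$,
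\[
\|\phi\beta\bu\|_2+\|h\|_{6/5}\le C\Theta\big(\|\bu\|_3+\|\nabla\bu\|_{3/2}+s^{-1}\|\bu\|_{3/2}\big)\le C\Theta(se)^{1/2}.
\]
Lemma \ref{bog} and the embedding $W_0^{1,6/5}\subset L^2$ show that $\|\partial_t\bP\|_2\le C\Theta(se)^{1/2}$. As $\|\rho\|_{L^6(B)}\le CKs^{1/2-3/\gamma}\le CKs^{1/3}$, we find
\[
\int_B\rho|\bu||\partial_t\bP|+\rho|\bu|^2|\nabla\bP|\le C\Theta Ks^{4/3}e .
\]
We test the momentum equation with $\bP$ and absorb the viscous term by Young's inequality. This gives
\begin{equation}\label{ball}
\iint_{\frac34B}|\beta-m|^2\le C\iint_B|\nabla\bu|^2+C\Theta Ks^{4/3}\int_Ie
+C\Theta s^{1/2}\Big(\sum_{t=0,1}\int_B\rho|\bu|(t)+\iint_B\rho\Big).
\end{equation}
We sum over balls centred at a maximal $s/8$-separated subset of $\Sigma_s$. They lie in $\Sigma_s^*$ and have bounded overlap, and every ball $B(x,d(x)/8)$ with $x\in\Sigma_s$ lies in one of the $\frac34B$. By \eqref{basic}, the last terms in \eqref{ball} add up to at most
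\[
C\Theta K\big(Vs^{1-1/(2\gamma)}+s^{3/2-1/\gamma}\big)\le C\Theta Ks^{4/3}(V^2+s^{-1}).
\]
Finally, $|\bar\beta-m|+d|\nabla\bar\beta|$ at $x$ is bounded by $C$ times the mean of $|\beta-m|$ over $B(x,d(x)/8)$. The claim follows.
\end{proof}

Integrating $\nabla\bar\beta$ along normals, we obtain for $0<s\le s'\le s_*$
\begin{equation}\label{chain}
\Big(\frac1s\iint_{\Sigma_s}|\beta-\bar\beta^{s'}|^2\Big)^{1/2}\le C\sum_{\tau=2^js\le s',\ j\ge0}\Big(\frac{\mathcal N(\tau)}\tau\Big)^{1/2}.
\end{equation}
At this stage we only know that $\mathcal D(\tau)\le C(M^2+\tau^{-1})$. Let $M^{-2}\le\delta\le s'$. We square \eqref{chain}, multiply by $s$ and sum over $s=2^{-j}\delta$, $j\ge1$. By Young's inequality for discrete convolutions, the first part of $\mathcal N$ contributes at most $C\|\nabla\bu\|^2$. The second part contributes at most $C\Theta K(\delta M^2s'^{1/3}+\delta^{1/3})$. Hence
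\begin{equation}\label{chain2}
\iint_{\Omega_\delta}|\beta-\bar\beta^{s'}|^2\le CM^2\big(1+\Theta K\delta s'^{1/3}\big).
\end{equation}
For $s'=s_*$ we have $\bar\beta^{s_*}\le CM^2$. So the set $\{p>LM^2\}$ has measure at most $CK\delta L^{-7/6}$ in $I\times\Omega_\delta$, for every $L\ge1$. Therefore
\begin{equation}\label{high}
\iint_{\Omega_\delta}(p/M^2)^{8/7}\le CK\delta\qquad\text{for }M^{-2}\le\delta\le s_* .
\end{equation}

\subsection{The pressure at the wall}
We define
\[
\fp_s(\xi)=\frac1{sM^2}\int_I\int_s^{2s}\psi(y/s)\,p(t,\xi-y\bn(\xi))\,dy\,dt,\qquad\fp=\fp_{1/M}.
\]
By \eqref{layer} and \eqref{high}, $\iint_{\Omega_{2/M}}p\preceq M$ and $\iint_{\Omega_{2/M}}\rho|\bu|^2\preceq1$. Let $\bZ\in C^1(\overline\Omega)$ be fixed. We test the momentum equation with $(1-\theta(Md))\bZ$. The viscous term is $O(M^{3/2})$, and the force and the terms at $t=0,1$ are $\preceq M$. Thus
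\begin{equation}\label{virial}
M^2\int_\dO\fp\,\bZ\cdot\bn=\iint p\dv\bZ+\rho\bu\otimes\bu:\nabla\bZ+\rr .
\end{equation}
Taking $\bZ=\bn$ on $\dO$ shows that $\int_\dO\fp\le C$.

From now on we put
\[
\bU=\theta(Md)\bu_B,\qquad\bv=\bu-\bU,
\]
so that $\|\nabla\bU\|\le CM^{1/2}$ and $\|\nabla\bv\|\le CM$. The field $\bU-\bu_B$ has compact support. Testing the momentum equation with it, and the continuity equation with $\frac12(|\bU|^2-|\bu_B|^2)$, shows that \eqref{en} holds for this $\bU$ as well. The two energies differ by a term $\preceq M$, and the convective term is $\preceq M$ by \eqref{layer}. Since $\dv\bU=M\psi(Md)u_n+O(1)$ on $\Omega_{2/M}$, we get
\begin{equation}\label{en2}
\E(1)-\E(0)+\iint a(\nabla\bv)+M^2\int_\dO\fp\,u_n\le\rr .
\end{equation}

For the rest of this section and in Section 4 we fix
\[
L=M^{1/4},\qquad\Lambda=LM^2=M^{9/4},\qquad\eps=10^{-4},\qquad\delta=M^{-2+4\eps},
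\]
and we define the reference pressure and density
\[
\pi=M+\bar\beta^{2/M},\qquad r=\pi^{1/\gamma}.
\]
For large $M$ we have $r\ge\max\{1,\max\rho_B\}$.

\begin{lemma}\label{ref}
We have
\begin{gather}
\pi\le3\Lambda,\qquad|\nabla\pi|\le C\Lambda M,\qquad\|\partial_t\pi\|_{L^2(I\times\dO)}\le C\Lambda M^{3/2},\label{p1}\\
\|\beta-\pi\|_{L^2(I\times\Omega_\delta)}\le CM,\qquad\iint_\dO(\pi/M^2)^{8/7}\le CK,\label{p2}\\
\Big\|M^2\fp-\int_I\pi\,dt\Big\|_{L^1(\dO)}=\rr,\qquad\iint_\dO\pi\le CM^2.\label{p3}
\end{gather}
\end{lemma}
\begin{proof}
The first two bounds follow from $\beta\le2\Lambda$. By \eqref{ren}, $|\partial_t\pi|$ is at most $C\Lambda$ times the mean of $|\nabla\bu|+M|\bu|$ over the averaging ball. Together with \eqref{layer}, this gives the third bound.

For \eqref{p2} we use \eqref{chain2} with $s'=2/M$ and $\Theta K\delta M^{-1/3}\le KM^{-1/72}\le1$. The second estimate follows from \eqref{high} and Jensen's inequality. Finally, \eqref{chain2} and \eqref{high} on $\Omega_{2/M}$ yield
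\[
M\iint_{\Omega_{2/M}}|p-\pi|\le M\iint_{\Omega_{2/M}}\big(|\beta-\pi|+p\,1_{\{p>\Lambda\}}\big)\preceq M^{2-1/16}+M^{2-1/28}.
\]
With $\int_\dO\fp\le C$, this proves \eqref{p3}.
\end{proof}

\section{Subtracting the divergence in the inflow layer}
We localise to the inflow layer by
\[
\chi=\big(1-\theta(-M^\eps u_n)\big)\,\theta(2d/\delta).
\]
This function has compact support in $\Omega\cup\Gamma_{\rm in}$, vanishes for $d\ge\delta$, and satisfies $|\nabla\chi|\le C/\delta$. Let
\[
P(z|r)=P(z)-\tfrac\gamma{\gamma-1}zr^{\gamma-1}+r^\gamma,\qquad\mathcal W=\iint_\dO\chi^2P(\rho_B|r)\,u_n^- .
\]
\begin{proposition}\label{diss}
There is $\bw\in L^2(I;H^1_0)$ with $\bw=\bv$ outside $\Omega_\delta$ and
\[
\iint a(\nabla\bv)\ge\mathcal W+\frac\mu2\|\nabla\bw\|^2+\rr .
\]
\end{proposition}
We prove this in five steps. Throughout, $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(I\times\Omega)$, and all estimates are uniform in the index $k$.

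\paragraph{Step 1: Test functions.}
For integers $|k|\le N:=\lfloor\eps\log_2M\rfloor$ we set
\[
\delta_k=2^kM^{-2+2\eps},\qquad\Lambda_k=2^kM^{2+2\eps},\qquad\zeta_k(y)=y\,\theta(|y|/\Lambda_k),
\]
and
\[
q=\chi(\beta-\pi),\qquad\sigma=\max\Big\{\frac d{\delta_0},\frac{|q|}{\Lambda_0}\Big\},\qquad g_k=\theta(d/\delta_k)\zeta_k(q),\qquad\bP_k=\mathcal Rg_k .
\]
Thus $g_k$ lies between $0$ and $q$. It equals $q$ where $\sigma\le2^k$ and vanishes where $\sigma\ge2^{k+1}$. By \eqref{p2} and Lemma \ref{lame},
\begin{equation}\label{phi}
\|q\|+\|\nabla(\chi\bP_k)\|\le CM,\qquad\big\||\nabla\chi|\,(|\bP_k|+d|\nabla\bP_k|)\big\|\le CM^{1-\alpha_0\eps}.
\end{equation}
For the second bound we used $d|\nabla\chi|\le C(d/\delta)^{\alpha_0}$ and $\delta_k/\delta\le M^{-\eps}$.

We need \eqref{ren} for functions $H(z,t,x)$ which depend in a $C^1$ way on $z$ and on the parameters $(\pi,\chi,d)$, are affine in $z$ for $z^\gamma\ge3\Lambda$, and vanish where $\chi=0$. We approximate such an $H$ in $C^1$ by finite sums of products of a function of $z$ and a function of the parameters. This gives, for $\phi\in C^1(\overline\Omega)$ and $H=H(\rho,t,x)$,
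\begin{equation}\label{ren2}
\frac{d}{dt}\int_\Omega H\phi+\int_\Omega\phi(\rho H_z-H)\dv\bu=\int_\Omega H\bu\cdot\nabla\phi+\phi(H_t+\bu\cdot\nabla_xH)+\int_\dO\phi H(\rho_B)u_n^- .
\end{equation}
We write $g_k=G_k(\rho,t,x)$. Then
\[
|G_k|+|z\partial_zG_k|\le C\Lambda,\qquad|\partial_tG_k|\le C|\partial_t\pi|,\qquad|\nabla_xG_k|\le C\Lambda M^2 .
\]
We take $H=G_k$ and use $\|\phi\|_{L^2(\Omega_\delta)}\le C\delta^{1/2}\|\phi\|_{H^1}$. With \eqref{layer}, \eqref{p1} and Lemma \ref{lame}(i) it follows that
\begin{equation}\label{dt}
\|\partial_t\bP_k\|\le C\|\partial_tg_k\|_{L^2((H^1)^*)}\le C\Lambda\big(\delta M+\delta^{1/2}M+\delta M^{3/2}+\delta^{3/2}M^3+1\big)\le C\Lambda M^{6\eps}.
\end{equation}

\paragraph{Step 2: The momentum equation.}
We claim that
\begin{equation}\label{mom}
\langle q,Ag_k\rangle+\rr=\iint a(\nabla\bv,\nabla(\chi\bP_k))=\iint\chi g_k\dv\bu+\rr .
\end{equation}
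To obtain the first equality, we test the momentum equation with $\chi\bP_k$. This is allowed by \eqref{high} and \eqref{dt}, because $\bP_k\in L^\infty(W_0^{1,m})$ for all $m<\infty$. By \eqref{layer}, \eqref{dt} and Lemma \ref{lame}(i), the inertial terms satisfy
\[
\iint\chi\rho|\bu||\partial_t\bP_k|\preceq M^{5/4+10\eps},\qquad\iint\rho|\bu|^2|\nabla(\chi\bP_k)|\preceq\delta^2M^2\Lambda_N .
\]
The force and the terms at $t=0,1$ are $\preceq M^{1+7\eps}$, since $\sup_t\|\chi\bP_k\|_3\le C\delta\Lambda_N\le CM^{7\eps}$. Replacing $\bu$ by $\bv$ in the viscous term costs $O(M^{3/2})$. The pressure term is
\[
\langle q,Ag_k\rangle+\iint(\beta-\pi)\bP_k\cdot\nabla\chi-\iint\chi\nabla\pi\cdot\bP_k+\iint(p-\beta)\dv(\chi\bP_k).
\]
The first integral is negligible by \eqref{p2} and \eqref{phi}. The second is at most $C\Lambda M^2\delta^{3/2}$, by \eqref{p1} and Hardy's inequality. By \eqref{high}, the third is bounded by
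\[
\|p1_{\{p>\Lambda\}}\|_{L^{9/8}(I\times\Omega_\delta)}\|\nabla(\chi\bP_k)\|_{L^9(I\times\Omega)}\preceq M^2\delta^{8/9}L^{-1/63}\,\Lambda_N\delta^{1/9}\le M^{2+7\eps-1/252}.
\]
This is negligible by the choice of $\eps$.

For the second equality in \eqref{mom}, estimate \eqref{phi} and Hardy's inequality allow us to move $\chi$ from $\bP_k$ to $\bv$. By the definition of $\mathcal R$, the result is $\iint g_k\dv(\chi\bv)+\rr$. It remains to note that $\iint|g_k||\bv||\nabla\chi|\le CM^{2-\eps}$ and $\iint|g_k||\dv\bU|\le CM^{3/2}$.

\paragraph{Step 3: The continuity equation.}
We define
\[
\omega_k=\min\{2^{-k}\sigma,\,2^k/\sigma\}^{2\alpha_0},\qquad X_k=\iint\omega_kq^2,\qquad Y_k=\iint_{\Sigma_{\delta_k}}\frac{|\bv|^2}{d^2},
\]
and show that
\begin{equation}\label{work}
\Big|\iint\chi g_k\dv\bu-\mathcal W\Big|\le C_*\sqrt{X_kY_k}+\rr .
\end{equation}
To this end we apply \eqref{ren2} with $\phi=1$ and $H=\theta(d/\delta_k)\tilde H$, where
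\[
\tilde H(z,t,x)=z\int_r^z\chi\,\zeta_k\big(\chi(\beta(y)-\pi)\big)\frac{dy}{y^2}.
\]
Then $\rho H_z-H=\chi g_k$. Since $r\ge1$ and $|\beta(r)-\pi|\le\pi$,
\[
|\tilde H|\le2\Lambda_k(1+z),\qquad|\partial_\pi\tilde H|\le C(1+z),\qquad|\partial_\chi\tilde H|\le C\Lambda(1+z).
\]
On the support of $H$ we have $|\nabla\chi|\le CM^\eps$. By \eqref{layer} and \eqref{p1}, the terms at $t=0,1$ and the terms containing $\partial_t\tilde H$ or $\nabla_x\tilde H$ are $\preceq M^{7/4+4\eps}$.

Next we consider the boundary term. Where $\pi\le\Lambda_{-N}$, no truncation is active for $\rho_B\le y\le r$, so $H(\rho_B)=\chi^2P(\rho_B|r)$. Elsewhere both sides are bounded by $\pi$. By \eqref{p2}, the integral of $\pi$ over $\{\pi>\Lambda_{-N}\}\subset I\times\dO$ is $\preceq M^{2-\eps/7}$. So the boundary term equals $\mathcal W+\rr$.

The remaining term is bounded by $4\iint_{\Sigma_{\delta_k}}|\bu||\tilde H|/d$. The set $\mathcal X=\{p>\Lambda\}\cup\{\pi>\Lambda\}$ has measure $\preceq\delta M^{-2/7}$ in $I\times\Omega_\delta$, by \eqref{high} and \eqref{p2}. Its contribution is at most
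\[
C\Lambda_NM\,\|(1+\rho)1_{\mathcal X}\|_{L^2(I\times\Omega_\delta)}\preceq M^{2+5\eps-1/7}.
\]
Outside $\mathcal X$ we have $\beta(y)=y^\gamma$ for $y$ between $r$ and $\rho$. For $\varsigma\in\{\frac12,1\}$ and $\gamma\ge4$,
\[
\rho\,\Big|\int_r^\rho|y^\gamma-r^\gamma|^\varsigma\frac{dy}{y^2}\Big|\le|\rho^\gamma-r^\gamma|^\varsigma .
\]
This is clear for $\rho<r$. For $\rho>r$ it follows from $y^\gamma-r^\gamma\le(y/\rho)^\gamma(\rho^\gamma-r^\gamma)$. Hence, on $\Sigma_{\delta_k}$ and outside $\mathcal X$,
\[
\tilde H^2\le\min\{q^2,2\Lambda_k|q|\}\le2\omega_kq^2 .
\]
Writing $\bu=\bv+\bU$, the contribution of this set is at most $C_*\sqrt{X_kY_k}+CM\delta_k^{-1/2}$. Since $\delta_k\ge M^{-2+\eps}$, we obtain \eqref{work}.

\paragraph{Step 4: Interaction of different scales.}
We claim that
\begin{equation}\label{cross}
|\langle Ah_1,h_2\rangle|\le C_*X_k\qquad\text{if }\ |h_1|\le|q|1_{\{\sigma\le2^{k+1}\}}\ \text{ and }\ |h_2|\le|q|1_{\{\sigma\ge2^k\}} .
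\end{equation}
Split $h_2=h_2'+h_2''$, where $h_2'$ is the restriction of $h_2$ to $\{\sigma=d/\delta_0\}$. By Lemma \ref{lame}(iii),
\[
|\langle Ah_1,h_2'\rangle|\le C_*\|(d/\delta_k)^{\alpha_0}h_1\|\,\|(\delta_k/d)^{\alpha_0}h_2'\|\le C_*X_k .
\]
Where $h_2''\ne0$ we have $\sigma=|q|/\Lambda_0$. Lemma \ref{lame}(i) with $m=3$ and Young's inequality give
\[
|\langle Ah_1,h_2''\rangle|\le C_*\iint\Lambda_k^{-1}|h_1|^3+\Lambda_k^{1/2}|h_2''|^{3/2}\le C_*X_k,
\]
where we used $2\alpha_0\le\frac12$. This proves \eqref{cross}.

\paragraph{Step 5: Hole-filling.}
Let $Z_k=X_k+\sqrt{X_kY_k}$. For $1\le k\le N$ we put $h=g_k-g_{-k}$. The main point is that $\mathcal W$ does not depend on $k$. So \eqref{mom} and \eqref{work} give $|\langle q,Ah\rangle|\le C_*(Z_k+Z_{-k})+\rr$. Moreover,
\[
\langle h,Ah\rangle=\langle q,Ah\rangle-\langle Ag_{-k},h\rangle-\langle Ah,q-g_k\rangle ,
\]
and \eqref{cross} applies to the last two terms, with $-k$ and $k$ respectively. Since $h$ is supported in $\Omega_\delta$, we have $\|h\|^2\le2\|h-h_\Omega\|^2$. Lemma \ref{lame}(ii) now yields
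\begin{equation}\label{hole}
\iint q^2\,1_{\{2^{1-k}\le\sigma\le2^k\}}\le\|h\|^2\le C_*(Z_k+Z_{-k})+\rr .
\end{equation}
For $0<\alpha\le\alpha_0$ we set
\[
\omega=\min\{\sigma,1/\sigma\}^\alpha,\qquad X=\iint\omega q^2,\qquad Y=\sum_{|k|\le N}2^{-\alpha|k|}Y_k .
\]
Summation of geometric series gives
\[
\sum_{k=1}^N2^{-\alpha k}1_{\{2^{1-k}\le\sigma\le2^k\}}\ge\frac1\alpha\Big(\frac\omega4-2^{-\alpha N}\Big),\qquad\sum_{|k|\le N}2^{-\alpha|k|}\omega_k\le C_*\omega .
\]
Also $2^{-\alpha N}\|q\|^2\le CM^{2-\alpha\eps}$. Multiplying \eqref{hole} by $2^{-\alpha k}$ and summing, we obtain
\begin{equation}\label{XY}
X\le C_*\alpha\big(X+\sqrt{XY}\big)+\rr .
\end{equation}

We now define
\[
\bw=\bv-\chi\bP_0 .
\]
On $\Sigma_{\delta_k}$ we have $2^{-\alpha|k|}\le\min\{1,(d/\delta_0)^\alpha\}$. Hardy's inequality and Lemma \ref{lame}(iii) imply
\[
Y\le2\|\bw/d\|^2+2\iint(d/\delta_0)^\alpha\frac{|\bP_0|^2}{d^2}\le C_*\|\nabla\bw\|^2+C_*\iint(d/\delta_0)^\alpha g_0^2\le C_*\big(\|\nabla\bw\|^2+X\big).
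\]
For small $\alpha$, \eqref{XY} then gives $X\le C_*\alpha^2\|\nabla\bw\|^2+\rr$. As $X_0\le X$ and $Y_0\le Y$,
\begin{equation}\label{Z0}
Z_0\le X+\alpha Y+X/\alpha\le C_*\alpha\|\nabla\bw\|^2+\rr .
\end{equation}
By \eqref{phi}, followed by \eqref{mom}, \eqref{work} and \eqref{cross} with $k=0$,
\[
\iint a(\nabla(\chi\bP_0))\le\langle g_0,Ag_0\rangle+\rr=\langle q,Ag_0\rangle-\langle Ag_0,q-g_0\rangle+\rr\le\mathcal W+C_*Z_0+\rr .
\]
Using \eqref{mom} and \eqref{work} once more, we arrive at
\[
\iint a(\nabla\bv)=\iint a(\nabla\bw)+2a(\nabla\bv,\nabla(\chi\bP_0))-a(\nabla(\chi\bP_0))\ge\mu\|\nabla\bw\|^2+\mathcal W-C_*Z_0+\rr .
\]
In view of \eqref{Z0}, Proposition \ref{diss} follows if we fix $\alpha$ small enough. This choice depends only on $\Omega,\mu,\lambda$, as required in the definition of negligible terms.\qed

\section{The inviscid limit and the absorbing set}
\subsection{Improved estimates}
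We have $P(\rho_B|r)\ge\pi-C\pi^{1-1/\gamma}$, and $(1-\chi^2)u_n^-\le2M^{-\eps}$ on $\dO$. So \eqref{p3} and Jensen's inequality give
\[
\mathcal W\ge M^2\int_\dO\fp\,u_n^--CV^2 .
\]
We combine this with \eqref{contra}, \eqref{en2} and Proposition \ref{diss}. The inlet work cancels, and we obtain
\begin{equation}\label{improved}
\|\nabla\bw\|^2+M^2\int_\dO\fp\,u_n^+\le CV^2 .
\end{equation}
Since $\bu=\bw+\bU$ outside $\Omega_\delta$, it follows that $K\mathcal D(s)\le CM^2$ for $1/M\le s\le s_*$.

We now let $L\ge1$ be arbitrary again. For $1/M\le s\le s'\le s_*$, estimate \eqref{chain} becomes
\begin{equation}\label{chain3}
\frac1s\iint_{\Sigma_s}|\beta-\bar\beta^{s'}|^2\le CM^4\big(M^{-1}+L^{5/6}s'^{1/3}\big).
\end{equation}
Taking $s'=s_*$ and arguing as for \eqref{high}, we get
\begin{equation}\label{high2}
\frac1s\iint_{\Sigma_s}(p/M^2)^{8/7}\le C\qquad\text{for }1/M\le s\le s_* .
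\end{equation}
In the same way, \eqref{ball} for fixed balls shows that $p/M^2$ is bounded in $L^{8/7}(I\times\Omega')$ for every $\Omega'\Subset\Omega$. Next we compare both $\fp_s$ and $\fp$ with $M^{-2}\int_I\bar\beta^{s}dt$. By \eqref{chain3} and \eqref{high2}, with $L=s^{-1/5}$,
\begin{equation}\label{compare}
\|\fp_s-\fp\|_{L^1(\dO)}\le C\big(M^{-1/2}+L^{5/12}s^{1/6}+L^{-1/7}\big)\le C\big(M^{-1/2}+s^{1/35}\big).
\end{equation}
Along a subsequence we therefore have
\[
\fp\rightharpoonup\fp_\infty\ge0\ \text{ in }L^{8/7}(\dO),\qquad V^{-2}\int_I|\nabla\bw|^2+\frac{|\bw|^2}{d^2}\,dt\overset{*}{\rightharpoonup}\nu,
\]
where $\nu$ is a finite measure on $\overline\Omega$. By \eqref{improved},
\begin{equation}\label{outlet}
\int_\dO\fp_\infty u_n^+=0 .
\end{equation}

\subsection{The limit of the wall pressure}
\begin{proposition}\label{const}
The function $\fp_\infty$ is constant on each connected component of $\dO$.
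\end{proposition}
In the proof we write $\rho,\bu,p$ for $\rho/K,\bu/V,p/M^2$. The rescaled equations are
\begin{gather*}
V^{-1}\partial_t\rho+\dv(\rho\bu)=0,\\
V^{-1}\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p=VM^{-2}\dv\mathbb S(\nabla\bu)+V^{-2}\rho\bff .
\end{gather*}
On every $\Omega'\Subset\Omega$ the following bounds are uniform in $M$: $\rho$ in $L^\infty(L^\gamma)$, $\sqrt\rho\,\bu$ in $L^\infty(L^2)$, $\bu$ in $L^2(H^1)$, and $F:=\rho^{(\gamma+1)/2}$ in $L^2(L^2)$. By interpolation, $\rho\bu$ is bounded in $L^3(L^3)$. For test functions which are bounded in $L^\infty(W^{1,3})$ and supported in $\Omega'$, we thus have
\begin{equation}\label{euler}
\iint p\dv\bP+\rho\bu\cdot\big(V^{-1}\partial_t\bP+\bu\cdot\nabla\bP\big)\to0\qquad\text{as }M\to\infty .
\end{equation}

\paragraph{Step 1: Regularity of the density.}
Let $0\le\eta\in C_c^\infty(\Omega)$, $\Delta_zh=h(\cdot+z)-h$ and $\mathfrak m(\ell)=\sup_{|z|\le\ell}\|\Delta_z(\eta F)\|$. We show that, for small $\ell$,
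\begin{equation}\label{besov}
\limsup_{M\to\infty}\mathfrak m(\ell)^2\le C\ell^{2-6/\gamma}.
\end{equation}
The odd kernel
\[
\bk(z)=\frac z{4\pi|z|^3}\Big(1-\int_{|y|<|z|}\varphi_\ell(y)\,dy\Big)
\]
is supported in $\{|z|\le\ell\}$. It satisfies $\dv\bk*h=h-\varphi_\ell*h$ and $|\bk|+|z||\nabla\bk|\le C|z|^{-2}$. We use $\bP=\eta\,\bk*(\eta\rho)$ in \eqref{euler}. The computation is justified by first mollifying $\bk$, which preserves these bounds.

By the continuity equation and the symmetry $x\leftrightarrow y$, the inertial term equals
\[
\frac12\int_I\int\!\!\int\rho(x)\rho(y)\big(\bu(x)-\bu(y)\big)\cdot\big(\bu(x)\cdot\nabla_x+\bu(y)\cdot\nabla_y\big)\big[\eta(x)\eta(y)\bk(x-y)\big]\,dx\,dy\,dt .
\]
When the derivatives fall on $\bk$, a second difference of $\bu$ appears. For $1/m=1/2-1/\gamma$ we have locally $\|\Delta_z\bu\|_m\le C|z|^{1-3/\gamma}\|\bu\|_{H^1}$. So H\"older's inequality bounds the inertial term by $C\ell^{2-6/\gamma}$.

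The pressure term is
\[
\frac12\int\varphi_\ell(z)\iint\Delta_z(\eta p)\Delta_z(\eta\rho)\,dz+\iint p\,\nabla\eta\cdot\bk*(\eta\rho).
\]
We use the elementary relations
\begin{gather*}
c_\gamma|\Delta_zF|^2\le\Delta_zp\,\Delta_z\rho\le\gamma|\Delta_zF|^2,\qquad p\,|\Delta_z\rho|\le F|\Delta_zF|,\\
\Delta_z(\eta h_1)\Delta_z(\eta h_2)=\eta\,\eta(\cdot+z)\Delta_zh_1\Delta_zh_2+\Delta_z\eta\,\Delta_z(\eta h_1h_2).
\end{gather*}
For $(h_1,h_2)=(p,\rho)$ and $(F,F)$ we have $h_1h_2=F^2$, and the last product has integral $O(|z|^2)$ after a discrete integration by parts. Hence the first part of the pressure term is at least
\[
c\int\varphi_\ell(z)\|\Delta_z(\eta F)\|^2dz-C\ell^2\ge c'\mathfrak m(\ell)^2-C\ell^2,
\]
where we used that $z\mapsto\|\Delta_z(\eta F)\|$ is subadditive. Since $\int\bk=0$, the second part is bounded by
\[
C\int|\bk(z)|\big(\mathfrak m(\ell)+|z|\big)\,dz\le C\ell\,\mathfrak m(\ell)+C\ell^2 .
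\]
Young's inequality gives \eqref{besov}.

\paragraph{Step 2: A renormalised momentum balance.}
Let $b\in C_c^\infty(0,\infty)$ and $B(z)=\int_0^zb(y)\gamma y^{\gamma-1}dy$. Let $\bW$ be a smooth field supported in $\overline{\Sigma_s}$ with $s|\bW|+s^2|\nabla\bW|\le C$. We claim that
\begin{equation}\label{renmom}
\limsup_{M\to\infty}\Big|\iint B(\rho)\dv\bW\Big|\le C_b\,\nu\big(\overline{\Sigma_s^*}\big),
\end{equation}
with $C_b$ independent of $s$. An index $\ell$ denotes convolution with $\varphi_\ell$. We use $\bP=(b(\rho_\ell)\bW)_\ell$ in \eqref{euler} and let first $M\to\infty$ and then $\ell\to0$. With $\mathbf j=\rho\bu$, we have up to vanishing terms
\begin{equation}\label{comm}
\iint p_\ell\dv(b(\rho_\ell)\bW)=\iint b'(\rho_\ell)\bW\cdot\big[\mathbf j_\ell\dv\mathbf j_\ell-(\rho\bu\otimes\bu)_\ell\nabla\rho_\ell\big]-b(\rho_\ell)(\rho\bu\otimes\bu)_\ell:\nabla\bW .
\end{equation}

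For $z\ge0$ and $y>0$,
\[
0\le z^\gamma-y^\gamma-\gamma y^{\gamma-1}(z-y)\le\gamma y^{-1}(z^\gamma-y^\gamma)(z-y).
\]
So, where $\rho_\ell(x)\in\operatorname{supp}b$,
\[
0\le(p_\ell-\rho_\ell^\gamma)(x)\le C_b\int\!\!\int\varphi_\ell(x-y)\varphi_\ell(x-y')|F(y)-F(y')|^2dy\,dy' .
\]
Moreover $|\nabla\rho_\ell|\le C\ell^{-1-3/\gamma}$. By \eqref{besov}, replacing $p_\ell$ by $\rho_\ell^\gamma$ in \eqref{comm} costs $O(\ell^{1-9/\gamma})$. The left-hand side then becomes $\iint B(\rho_\ell)\dv\bW$. We may replace $\rho_\ell$ by $\rho$ here, since $|\Delta_z\rho|^{\gamma+1}\le|\Delta_zF|^2$.

The square bracket in \eqref{comm} equals
\[
\int\!\!\int\varphi_\ell(x-y)\,\rho(y)\rho(y')\,\bu(y)\,\big(\bu(y')-\bu(y)\big)\cdot\nabla\varphi_\ell(x-y')\,dy\,dy' .
\]
Hence the right-hand side of \eqref{comm} is bounded by $C_b$ times the integral of
\[
|\bW(x)|\,\rho(y)\rho(y')|\bu(y)|\frac{|\bu(y')-\bu(y)|}\ell+|\nabla\bW(x)|\,\rho(y)|\bu(y)|^2 .
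\]
Here we integrate over those $(t,x)$ with $\rho_\ell(t,x)\le R:=\max\operatorname{supp}b$, and we average over $y,y'\in B(x,\ell)$. For fixed $s$, this integrand is bounded in $L^{8/7}$ of the product measure, uniformly in $\ell$ and for large $M$. Indeed, $\rho\bu$, $\rho$, $\bu$ and the difference quotient are bounded in $L^3$, $L^\gamma$, $L^2$ and $L^2$, respectively.

By \eqref{besov}, the measure of the set where $\rho_\ell(x)\le R$ and $\max\{\rho(y),\rho(y')\}>2R$ tends to zero in the double limit. This set therefore does not contribute. On the rest, the densities are at most $2R$, and the integral is at most
\[
C_b\iint_{\Sigma_s^*}|\nabla\bu|^2+|\bu|^2/d^2 .
\]
In the original variables $\bu=\bw$ on $\Sigma_s^*$ for large $M$. This proves \eqref{renmom}.

\paragraph{Step 3: Conclusion.}
Let $\bZ$ be a smooth tangential field on $\dO$ and $\bW=s^{-1}\psi(d/s)\bZ(\xi)$. Then
\[
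\dv\bW=s^{-1}\psi(d/s)\big(\dv_{\dO}\bZ+O(s)\big).
\]
Given $L\ge1$, choose $0\le b\le1$ with $b(z)=1$ for $1/L\le z^\gamma\le L$. Then $0\le p-B(\rho)\le1/L+p1_{\{p>L\}}$. From \eqref{high2}, \eqref{compare} and \eqref{renmom} we obtain
\[
\Big|\int_\dO\fp_\infty\dv_{\dO}\bZ\Big|\le C_L\,\nu\big(\overline{\Sigma_s^*}\big)+Cs^{1/35}+CL^{-1/7}.
\]
Since $\nu$ is finite, $\nu(\overline{\Sigma_s^*})\le\nu(\{0<d\le3s\})\to0$ as $s\to0$. Letting $s\to0$ and then $L\to\infty$ shows that the tangential gradient of $\fp_\infty$ vanishes. This proves Proposition \ref{const}.\qed

\subsection{Proof of the main results}
We return to the original variables. By (A4), \eqref{outlet} and Proposition \ref{const}, $\fp_\infty=0$ on $\Gamma_0$. Every other component of $\dO$ is the boundary of a bounded component $O_i$ of $\R^3\setminus\overline\Omega$, and $\fp_\infty$ equals a constant $c_i\ge0$ on it. Taking $\bZ(x)=x$ in \eqref{virial}, we find
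\[
\lim_{M\to\infty}M^{-2}\iint3p+\rho|\bu|^2=\int_\dO\fp_\infty\,x\cdot\bn=-3\sum_ic_i|O_i|\le0 .
\]
Since $\E\le C\int_\Omega(1+p+\rho|\bu|^2)$, this contradicts the lower bound for $\E$ in \eqref{basic}. Proposition \ref{step} is proved.

For almost every $t_0>0$, all times $t_0+j$ with $j\in\mathbb N_0$ belong to $\mathcal T$. Let $y_j=\E(t_0+j)$. If $y_j\ge M_0^2$, then Proposition \ref{step} and concavity give
\[
y_{j+1}^{1/\gamma}\le y_j^{1/\gamma}-1/\gamma .
\]
If $y_j<M_0^2$, then $y_{j+1}\le R_0:=C_0(1+M_0^2)$ by \eqref{gron}. Hence $y_j<M_0^2$ for some $j\le\gamma y_0^{1/\gamma}$, and all later $y_j$ are at most $R_0$. By \eqref{gron} and lower semicontinuity,
\[
\E(t)\le\E_\infty:=C_0(1+R_0)\qquad\text{for all }t\ge t_0+\gamma\,\E(t_0)^{1/\gamma}.
\]
Letting $t_0\to0$ completes the proof of Theorem \ref{main}.\qed

\end{document}
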